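\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\bF{{\mathbb F}}
\def\bG{{\mathbb G}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\Nm{\operatorname{Nm}}

\begin{document}

\title{Large primes in elliptic divisibility sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a rational point $P$ of infinite order on an elliptic curve over $\bQ$, let $D_n^2$ be the denominator of $x(nP)$. We prove unconditionally that, for almost all $n$, the integer $D_n$ has a primitive prime divisor larger than $n^{6/5-\varepsilon}$; for curves with complex multiplication the exponent is $3/2-\varepsilon$. This gives, for almost all $n$ and with a power saving, the elliptic analogue of Erd\H{o}s's conjecture on the prime factors of $2^n-1$. The proof rests on a sieve inequality which bounds, for many primes $p$ at once, the exponent with which $p$ first appears in $(D_n)$. With complex multiplication this exponent is shown to be bounded for most split primes; this is a weak but unconditional form of a theorem of Silverman on elliptic non-Wieferich primes.
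\end{abstract}

\maketitle

\section{Introduction}

The denominators $D_n$ of the multiples $nP$ of a rational point on an elliptic curve are the elliptic counterpart of the numbers $a^n-1$, and we will ask of them the question that Erd\H{o}s asked of $2^n-1$: how much larger than $n$ is the largest prime factor? For $a^n-1$, Stewart \cite{stewart} proved that its ratio to $n$ tends to infinity, and Jaswal \cite{jaswal} has recently obtained the lower bound $n^{3/2-\varepsilon}$ for almost all $n$. For $D_n$ the unconditional bounds known to us come from Silverman's theorem on primitive divisors \cite{silverman}. Combined with Hasse's bound, it gives a prime factor of size at least $(1-o(1))n$. Since different $n$ have different primitive divisors, it also gives $n(\log n)^{1-\varepsilon}$ for almost all $n$. Under the $abc$ conjecture Akbary and Yazdani \cite{AY} obtain $n^{3-\varepsilon}$ for curves with $j$-invariant $0$ or $1728$. In this paper we prove the unconditional bound $n^{6/5-\varepsilon}$, for almost all $n$, on every elliptic curve over $\bQ$.

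Although $D_n$ is very large, one has to exclude that it is mostly made of high powers of a few small primes. So the problem is to bound the exponent with which a prime $p$ first appears in the sequence; we call this exponent the {\it depth} of $p$. For $a^n-1$, Jaswal bounds depths on average by making many primes divide one determinant. His construction uses the fact that the order $p-1$ of $\bF_p^{\times}$ differs from $p$ by a constant. His proof that the determinant is non-zero uses the fact that exponential functions are eigenvectors of translations. Neither fact has a direct elliptic counterpart: the order of $E(\bF_p)$ differs from $p$ by an irregular amount, of size up to about $2\sqrt p$, and translation by $P$ preserves no non-trivial finite dimensional space of functions on $E$. We deal with the second point by a zero estimate valid for rather general finite subsets of $\bG_a\times E$; it leads to a sieve inequality in which the subset can be chosen freely. We deal with the first point by two choices of subset. For an arbitrary curve we take a strip wide enough to contain all possible traces of Frobenius. For a curve with complex multiplication we use instead the lifts of Frobenius at the split primes, which all lie in one ring of endomorphisms. This gives the exponent $3/2-\varepsilon$, and it shows that the depth of most split primes is bounded.

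Our problem should not be confused with that of the prime factors of the orders of an elliptic curve over the extensions of a fixed finite field \cite{BHL}. Those orders form a linear recurrent sequence, to which Stewart's method applies; the numbers $D_n$ grow like $e^{cn^2}$ and satisfy no linear recurrence.

The shape of our matrix, and the idea of adding up depths over $n$, are taken from \cite{jaswal}, which in turn follows Matsusaka \cite{matsusaka} and Bachmann \cite{bachmann}. The determinant is an interpolation determinant in the sense of Laurent \cite{laurent}. Wronskians are used as in Dyson's lemma \cite{dyson}, and small primes as in the global determinant method \cite{salberger}. The resulting inequality is in the spirit of Gallagher's larger sieve \cite{gallagher}.

Section 2 recalls the multiplicative case and then sets up the elliptic one. Section 3 contains the statements valid for all curves, and section 4 contains their proofs. Section 5 treats curves with complex multiplication.

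\section{Main concepts}

We first describe the multiplicative situation, which serves as a model. We then define the objects that appear in our theorems.

\subsection{The multiplicative group}
Nothing in this subsection is needed for the proofs. Let $a\geq 2$ be an integer. The depth of a prime $p\nmid a$ is $v_p(a^{p-1}-1)$, and $p$ is a {\it Wieferich prime} to base $a$ if its depth is at least $2$. Silverman \cite{silverman} deduced from the $abc$ conjecture that there are infinitely many non-Wieferich primes. For $a=2$ this is now a theorem of Bachmann \cite{bachmann}.

If $p$ has depth at least $k$, then translation by $(p,a^{p-1})$ on $\bG_a\times \bG_m$ preserves the first coordinate mod $p$ and the second coordinate mod $p^k$. Expand a polynomial function, in the first coordinate only, at two rational points which differ by this translation. The two Taylor expansions then determine each other to high $p$-adic precision. The expansions have rational coefficients and do not depend on $p$, so congruences coming from different primes can be imposed on the same matrix. In this way Jaswal \cite[Corollary 1.5]{jaswal} shows that the depth is bounded outside a set of primes of arbitrarily small density, and that its mean value over $p\leq Y$ is $O_a(Y^{1/2})$.

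\subsection{Elliptic curves}
We fix an elliptic curve $E$, given by a Weierstrass equation with coefficients in $\bZ$, and a point $P\in E(\bQ)$ of infinite order. Implied constants may depend on this equation and on $P$. We write $\psi$ for an arbitrary positive function tending to infinity. ``Almost all" refers to natural density, relative to the set of primes when we speak of primes.

\subsubsection{Denominators and depth}
For $n\geq 1$ write $nP=(A_n/D_n^2,B_n/D_n^3)$ in lowest terms, with $D_n\geq 1$. Call a prime {\it good} if it is at least $5$ and does not divide the discriminant of the equation. For $p$ good let $N_p$ be the order of $E(\bF_p)$. Hasse's bound gives
\begin{equation}\label{hasse}
N_p\leq 3p,\qquad |p-N_p|\leq 3\sqrt p.
\end{equation}

\begin{definition}
For a good prime $p$ let $n_p$ be the order of $P$ in $E(\bF_p)$. The {\it depth} of $p$ is $w_p:=v_p(D_{n_p})$. For $n\geq 1$ we let $\Pi_n$ be the largest good prime $p$ with $n_p=n$, and we set $\Pi_n=1$ if there is none.
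\end{definition}

A good prime with $n_p=n$ divides $D_n$ and no earlier term. So a lower bound for $\Pi_n$ is a lower bound for the largest primitive prime divisor of $D_n$.

We will use two standard facts. First, for any prime $p$ and $Q\in E(\bQ_p)$ set $v_p(Q)=\max\{0,-v_p(x(Q))/2\}$, with $v_p(O)=\infty$; thus $v_p(nP)=v_p(D_n)$. For $k\geq 1$ the points with $v_p(Q)\geq k$ form a subgroup, and
\begin{equation}\label{formal}
v_p(mQ)=v_p(Q)+v_p(m)
\end{equation}
if $v_p(Q)\geq 2$, or if $v_p(Q)\geq 1$ and $p$ is odd \cite[IV.6.4, VII.2.2]{AEC}. In particular, for $p$ good, $v_p(D_n)$ equals $w_p+v_p(n/n_p)$ if $n_p\mid n$, and $0$ otherwise. Second, if $\hat h$ is the canonical height, normalized as in \cite{AEC}, then
\begin{equation}\label{siegel}
\log D_n\leq \hat h(P)n^2+O(1),\qquad \log D_n=(\hat h(P)+o(1))n^2;
\end{equation}
the asymptotic formula is a consequence of Siegel's theorem \cite[Lemma 8]{silverman}. The inequality gives the trivial bound for the depth:
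\begin{equation}\label{trivial}
w_p\log p\ll n_p^2\ll p^2.
\end{equation}

\subsubsection{Configurations}
Let $F\subset{\mathbb C}$ be either $\bQ$ or an imaginary quadratic field of class number one. Let $R$ be its ring of integers and let $d=[F:\bQ]$. Then, for $0\neq a\in R$,
\begin{equation}\label{product}
d\log|a|=\sum_{\fp}v_{\fp}(a)\log \Nm\fp,
\end{equation}
where $\fp$ runs through the maximal ideals of $R$. For each $Q\in E(F)$ fix coprime projective coordinates $\tilde Q=(x_0,x_1,x_2)\in R^3$, with $x=x_0/x_2$ and $y=x_1/x_2$. The Weil height of $Q$ is $h(Q)=\log\max|x_i|$, and $h(Q)\ll \hat h(Q)+1$.

Call $\fp$ good if it lies over a good prime. Then $E$ is an elliptic curve over $R_{\fp}$, so reduction $E(F)\rightarrow E(R/\fp^k)$ is a group homomorphism. Two points $Q,Q'$ have the same reduction if and only if $\tilde Q\equiv\lambda \tilde Q'$ mod $\fp^k$ for some $\lambda\in R\setminus\fp$. For $F=\bQ$ the point $nP$ reduces to $O$ mod $p^k$ if and only if $p^k\mid D_n$.

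\begin{definition}
A {\it configuration} is a finite non-empty subset $V\subset R\times E(F)$. For $\fp$ good we denote by $V(\fp,k)$ its image in $R/\fp\times E(R/\fp^k)$. We say that $V$ is {\it $J$-balanced} if

a) each $z\in R$ is the first coordinate of at most $J$ points of $V$;

b) each $Q\in E(F)$ is the second coordinate of at most $|V|/(8J)$ points of $V$.
\end{definition}

\section{Main results}

For the prime factors of $D_n$ we have:

\begin{theorem}\label{main}
For all $N,S\geq 1$,
$$\#\{n\leq N:\ \Pi_n\leq Sn\}\ll S^{5/4}N^{3/4}.$$
In particular:

1) $\Pi_n>n^{6/5}/\psi(n)$ for almost all $n$.

2) If $0<\varepsilon\leq 1/5$ then $\Pi_n>n^{6/5-\varepsilon}$ for all $n\leq N$ with $O(N^{1-5\varepsilon/4})$ exceptions. Hence this inequality also holds for almost all prime values of $n$.

3) There is a constant $C$ such that $n_p\leq Cp^{5/6}$ for infinitely many primes $p$.
\end{theorem}

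The theorem leaves open whether $\Pi_n/n\rightarrow\infty$ along {\it all} $n$. Our method compares the primes attached to many indices and gives no information about a single index.

For the depth we obtain a power saving over (\ref{trivial}), for most primes and on average:

\begin{theorem}\label{depth}
Let $Y\geq 2$, and let $p$ run through the good primes.

1) For all $\lambda\geq 2$,
$$\sum_{p\leq Y,\ w_p\geq \lambda Y^{3/2}}\log p\ll Y\left(\frac{\log\lambda}{\lambda}\right)^{1/2}.$$
In particular $w_p\leq \psi(p)p^{3/2}$ for almost all $p$.

2) We have $\sum_{p\leq Y}w_p\log p\ll Y^{11/4}$.
\end{theorem}

Both theorems are improved in section 5 for curves with complex multiplication. All these results come from the following inequality. It says that a configuration of small height cannot collapse modulo too many primes.

\begin{theorem}\label{sieve}
Let $J$ be a positive multiple of $3$ and let $k\geq 2J$ be an integer. Let $V$ be a $J$-balanced configuration with $|z|\leq Z$ and $h(Q)\leq H$ for all $(z,Q)\in V$, where $Z\geq 1$. Let $\cP$ be a set of good maximal ideals of $R$ such that
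$$|V(\fp,k)|\leq |V|/192\quad\text{for all }\fp\in\cP.$$
Then, with an implied constant depending only on $F$,
$$\sum_{\fp\in\cP}\log \Nm\fp\ll \frac{|V|}{J}\log\left(2+\frac{JZ^d}{|V|}\right)+\frac{JH}{k}+\log|V|.$$
\end{theorem}

The first term on the right is the cost of the coordinate $z$ and decreases with $J$. The second is the cost of the points of $E$ and increases with $J$, but it is divided by the precision $k$ of the congruences.

\section{Proofs}

\subsection{The matrix}
Until the end of subsection \ref{endsieve} we work under the hypotheses of Theorem \ref{sieve}, and implied constants depend only on $F$. Condition b) forces $|V|\geq 8J$. Set
$$M=\left\lfloor \frac{|V|}{8J}\right\rfloor,\qquad T=\left\lfloor \frac{Mk}{2}\right\rfloor,\qquad W=JT.$$
Since $M\geq 1$ and $k\geq 6$, we have
\begin{equation}\label{parameters}
\frac{|V|}{16J}\leq M\leq \frac{|V|}{8J},\qquad \frac{Mk}{3}\leq T\leq \frac{Mk}{2},\qquad \frac{k|V|}{48}\leq W\leq \frac{k|V|}{16}.
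\end{equation}

Write $J=3m$. There are exactly $J$ monomials of degree $m$ in $x_0,x_1,x_2$ which have degree at most $2$ in $x_0$. Call them $f_1,\ldots,f_J$ and let $\Lambda$ be their $F$-linear span. The cubic form defining $E$ has degree $3$ in $x_0$, so it divides no non-zero element of $\Lambda$. By B\'ezout's theorem, a non-zero element of $\Lambda$ therefore vanishes at no more than $J$ points of $E$.

For $v=(z,Q)\in V$ and $i\geq 0$ consider the vector
$$\mathbf r(v,i):=\left(\binom{\nu}{i}z^{\nu-i}f_j(\tilde Q)\right)_{0\leq\nu<T,\ 1\leq j\leq J}\in R^W,$$
where the entries with $\nu<i$ are $0$. Our matrix is the one whose rows are the $\mathbf r(v,i)$ with $v\in V$ and $0\leq i<k$.

\subsection{A zero estimate}
For $z\in R$ we refer to the set of points of $V$ with first coordinate $z$ as the {\it fiber} over $z$. Distinct points of a fiber have distinct second coordinates.

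\begin{lemma}\label{blocks}
There exist pairwise disjoint finite sets $\cB_1,\ldots,\cB_M\subset R$ such that, for each $\mu$, the points in the fibers over $\cB_\mu$ have more than $J$ distinct second coordinates.
\end{lemma}

{\it Proof}.
We construct the sets in turn, one element at a time. While $\cB_\mu$ is being constructed, let $\cQ$ be the set of second coordinates of the points in its fibers. We arrange that these fibers always contain at most $2|\cQ|$ points, and that each finished set has at most $4J$ points in its fibers.

Suppose $|\cQ|\leq J$. The fibers used so far contain at most $4J(\mu-1)+2J<|V|/2$ points, so the unused fibers contain more than $|V|/2$ points. By b), at most $|V|/8$ points of $V$ have second coordinate in $\cQ$. Hence there is an unused non-empty fiber in which at least half of the points have second coordinate outside $\cQ$. Add its first coordinate to $\cB_\mu$. Then $|\cQ|$ grows by at least half the size of the fiber and, by a), by at most $J$. We stop as soon as $|\cQ|>J$. At that moment $|\cQ|\leq 2J$, so the fibers over $\cB_\mu$ contain at most $4J$ points.
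\qed

\begin{lemma}\label{rank}
The matrix has rank $W$.
\end{lemma}

{\it Proof}.
A linear relation among the columns is a non-zero element of $F[u]\otimes_F\Lambda$, of degree less than $T$ in the variable $u$. Write it as $\sum_{a=1}^r g_a(u)\otimes\varphi_a$ with $r$ minimal. Then $1\leq r\leq J$, the $g_a$ are linearly independent, and so are the $\varphi_a$. The relation says that, for every $(z,Q)\in V$,
\begin{equation}\label{vanishing}
\sum_{a=1}^r\varphi_a(\tilde Q)g_a(u)\equiv 0\quad\text{mod }(u-z)^k.
\end{equation}

Let $\rho(z)$ be the dimension of the span of the vectors $(\varphi_1(\tilde Q),\ldots,\varphi_r(\tilde Q))$, as $(z,Q)$ runs through the fiber over $z$. The vectors coming from all the fibers over $\cB_\mu$ span $F^r$. Indeed, otherwise a non-trivial combination of the $\varphi_a$ would vanish at more than $J$ points of $E$. So
$$\sum_{z\in\cB_\mu}\rho(z)\geq r\qquad (1\leq\mu\leq M).$$

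The Wronskian $\det(g_a^{(i)})_{0\leq i<r,\,1\leq a\leq r}$ is a non-zero polynomial of degree at most $r(T-1)$. Fix $z$. By (\ref{vanishing}), the span of the $g_a$ has a basis in which $\rho(z)$ members vanish at $z$ to order at least $k$. Their derivatives of order less than $r$ vanish at $z$ to order at least $k-r+1>k/2$. A change of basis multiplies the Wronskian by a non-zero constant, so the Wronskian vanishes at $z$ to order at least $\rho(z)k/2$. It thus has at least $Mrk/2\geq rT$ zeros, counted with multiplicity, which is more than its degree.
\qed

\subsection{Divisibility}
By Lemma \ref{rank} we can choose $W$ rows whose determinant $\Delta\in R$ is non-zero. We fix such a choice.

\begin{lemma}\label{deep}
For $\fp\in\cP$ we have $v_{\fp}(\Delta)\geq kW/2$.
\end{lemma}

{\it Proof}.
Choose a representative in $V$ for each element of $V(\fp,k)$. Let $v=(z,Q)\in V$ and let $v_0=(z_0,Q_0)$ be the representative with the same image. Then $\delta:=z-z_0\in\fp$ and $\tilde Q\equiv\lambda\tilde Q_0$ mod $\fp^k$ for some $\lambda\in R$. By Taylor's formula,
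$$\binom{\nu}{i}z^{\nu-i}=\sum_{e\geq i}\binom{e}{i}\delta^{e-i}\binom{\nu}{e}z_0^{\nu-e}.$$
If $i<k$, the terms with $e\geq 2k$ lie in $\fp^k$. Hence
$$\mathbf r(v,i)\equiv\lambda^m\sum_{i\leq e<2k}\binom{e}{i}\delta^{e-i}\,\mathbf r(v_0,e)\quad\text{mod }\fp^k.$$
As $v_0$ runs through the representatives, the vectors $\mathbf r(v_0,e)$ with $e<2k$ span a subspace of $F^W$ of dimension at most
$$2k|V(\fp,k)|\leq k|V|/96\leq W/2.$$
Each row is the sum of a vector of $R^W$ in this subspace and a vector with entries in $\fp^k$. Expand $\Delta$ accordingly, by multilinearity. Every non-zero term involves at least $W/2$ vectors of the second kind.
\qed

\begin{lemma}\label{small}
If $\fq$ is any maximal ideal of $R$, of norm $q$, then
$$v_{\fq}(\Delta)\geq W\left(\frac{T-1}{2q}-k-1\right).$$
\end{lemma}

{\it Proof}.
The polynomials
$$G_\nu(u):=(u^q-u)^{\lfloor\nu/q\rfloor}u^{\nu-q\lfloor\nu/q\rfloor}\in\bZ[u]$$
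are monic of degree $\nu$. So $\Delta$ is unchanged if, in every entry, we replace $\binom{\nu}{i}z^{\nu-i}$ by the coefficient of $u^i$ in $G_\nu(z+u)$. For $z\in R$ the polynomial $(z+u)^q-(z+u)$ has constant term in $\fq$. Hence that coefficient has valuation at least $\lfloor\nu/q\rfloor-i\geq\nu/q-k-1$. Adding these bounds over the $W$ columns gives the result.
\qed

\subsection{Proof of Theorem \ref{sieve}}\label{endsieve}
The entries in the column $(\nu,j)$ have absolute value at most $(1+Z)^\nu e^{mH}\leq(2Z)^\nu e^{mH}$. Therefore
\begin{equation}\label{upper}
\frac{1}{W}\log|\Delta|\leq \frac{T-1}{2}\log(2Z)+mH+\log W.
\end{equation}
The estimates of Mertens and Chebyshev for the field $F$ read
$$\sum_{\Nm\fq\leq M}\frac{\log\Nm\fq}{\Nm\fq}=\log M+O(1),\qquad \sum_{\Nm\fq\leq M}\log\Nm\fq\ll M.$$
Let $\Sigma$ be the sum of $\log\Nm\fp$ over the $\fp\in\cP$ of norm greater than $M$. We apply (\ref{product}) to $\Delta$, using Lemma \ref{deep} for these $\fp$ and Lemma \ref{small} for all the ideals of norm at most $M$. Since $T\leq Mk/2$, we get
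$$\frac{d}{W}\log|\Delta|\geq\frac{k}{2}\Sigma+\frac{T-1}{2}\log M-O(kM).$$
Comparison with (\ref{upper}) gives
$$\frac k2\Sigma\leq\frac{T-1}{2}\log\frac{Z^d}{M}+O(kM+JH+\log W).$$
By (\ref{parameters}) we have $\log W\leq\log|V|+k$, and so
$$\Sigma\ll M\log\left(2+\frac{Z^d}{M}\right)+\frac{JH}{k}+\log|V|.$$
The members of $\cP$ of norm at most $M$ contribute $O(M)$. As $M$ has the order of magnitude of $|V|/J$, the theorem follows.
\qed

\subsection{Strips}
We now take $F=\bQ$. The next proposition deals with the primes $p$ that are close to a fixed multiple of an index at which they have large exponent.

\begin{proposition}\label{strip}
Let $s,t,U,N,k$ be positive integers with $8tU\leq N$ and $k\geq 96N$. Let $\cP$ be the set of good primes $p$ for which there is an integer $n$ with
$$1\leq n\leq N,\qquad |p-sn|\leq U,\qquad p^k\mid D_n.$$
Then
$$\sum_{p\in\cP}\log p\ll\frac{N\log(2st)}{t}+\frac{tUN^2}{k}.$$
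\end{proposition}

{\it Proof}.
Let $B$ be the box of integer pairs $(l,\kappa)$ with $0\leq l<384N$ and $0\leq\kappa<384U$. Set
$$V=\{(sl+\kappa,\ lP):\ (l,\kappa)\in B\},\qquad J=384tU.$$
Since $P$ has infinite order, $B$ is in bijection with $V$, and $|V|=384^2NU$. A given first coordinate occurs at most $384U\leq J$ times. A given second coordinate occurs at most $384U$ times, and $384U\leq 48N/t=|V|/(8J)$. So $V$ is $J$-balanced. Also $3\mid J$ and $2J\leq 96N\leq k$. We may take $Z=768sN$ and $H\ll N^2$; then $JZ/|V|=2st$.

Let $p\in\cP$, let $n$ be as in the statement, and put $b=p-sn$. Replacing $(l,\kappa)$ by $(l+n,\kappa+b)$ adds $p$ to the first coordinate and $nP$ to the second. So it does not change the image in $\bZ/p\bZ\times E(\bZ/p^k\bZ)$. Repeating this step, starting from any point of $B$, we eventually leave $B$. Hence every element of $V(p,k)$ is the image of a pair in $B$ whose translate by $(n,b)$ is outside $B$. Counting such pairs we find
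$$|V(p,k)|\leq n\cdot 384U+|b|\cdot 384N\leq |V|/192.$$
Theorem \ref{sieve} now gives the required bound with an extra term $\log|V|\ll\log(2N)$. That term can be dropped, because $t\leq N$ and so $\log(2N)\leq N\log(2t)/t$.
\qed

\subsection{Proof of Theorem \ref{depth}}
By (\ref{trivial}) we have $w_p\ll Y^2/\log Y$ for all good $p\leq Y$. So in assertion 1 we may assume that $\lambda\ll Y^{1/2}$, and then that $Y$ is large. Take
$$s=1,\quad N=\lceil 3Y\rceil,\quad U=\lceil 3\sqrt Y\rceil,\quad k=\lceil\lambda Y^{3/2}\rceil,\quad t=\lceil(\lambda\log\lambda)^{1/2}\rceil.$$
Then $k\geq 96N$. Also $tU\ll Y^{3/4}(\log Y)^{1/2}$, so $8tU\leq N$. By (\ref{hasse}), every good $p\leq Y$ with $w_p\geq k$ belongs to the set $\cP$ of Proposition \ref{strip}, with $n=N_p$. Both terms in the bound of that proposition are $O(Y(\log\lambda/\lambda)^{1/2})$, which proves the inequality in assertion 1. The statement about almost all $p$ follows by applying it to the primes in $(Y/2,Y]$, with $\lambda\rightarrow\infty$.

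For assertion 2 write
$$\sum_{p\leq Y}w_p\log p=\sum_{k\geq 1}\ \sum_{p\leq Y,\ w_p\geq k}\log p.$$
The values $k<2Y^{3/2}$ contribute $O(Y^{5/2})$. For the other values, assertion 1 shows that the inner sum is $O(Y^{7/4}(\log Y)^{1/2}k^{-1/2})$. It is empty unless $k\ll Y^2/\log Y$, so these values contribute $O(Y^{11/4})$.
\qed

\subsection{Primes with prescribed order}
The next lemma is a form of \cite[Lemma 9]{silverman}; we include the short argument.

\begin{lemma}\label{primitive}
For all sufficiently large $n$, the sum of $w_p\log p$ over the good primes with $n_p=n$ is at least $\hat h(P)n^2/2$.
\end{lemma}

{\it Proof}.
By (\ref{formal}), each of the finitely many primes that are not good satisfies $v_p(D_n)\leq v_p(n)+O(1)$. Together with the formula for $v_p(D_n)$ at good primes, this gives
$$\log D_n=\sum_{p\text{ good},\ n_p\mid n}w_p\log p+O(\log n).$$
If $n_p$ is a proper divisor of $n$, then $p^{w_p}$ divides $D_{n/q}$ for some prime $q\mid n$. By (\ref{siegel}), such $p$ contribute at most $\hat h(P)n^2\sum_q q^{-2}+O(\log n)$. We conclude by (\ref{siegel}), since the sum of $q^{-2}$ over all primes is less than $0.46$.
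\qed

\begin{lemma}\label{mass}
Let $N$ be a sufficiently large integer, let $1\leq S\leq N$, and let $U$ be an integer with $1\leq U\leq N^{3/4}$. Let $\cA$ be a set of good primes such that
$$p\leq SN,\qquad N/2<n_p\leq N,\qquad |p-N_p|\leq U$$
for all $p\in\cA$. Then
$$\sum_{p\in\cA}w_p\log p\ll SU^{1/2}N^{5/2}.$$
\end{lemma}

{\it Proof}.
Let $p\in\cA$. By (\ref{hasse}) we have $p>N/6$. So, by (\ref{trivial}), $w_p\leq k_1$ for some $k_1\ll N^2/\log N$ independent of $p$. Moreover $N_p=sn_p$ with $s$ an integer and $1\leq s\leq 6S$. The sum to be estimated is $\sum_{k\leq k_1}\Theta(k)$, where
$$\Theta(k):=\sum_{p\in\cA,\ w_p\geq k}\log p.$$
Chebyshev's bound gives $\Theta(k)\ll SN$. So the values $k<96UN$ contribute $O(SUN^2)$, which is acceptable because $U\leq N$.

Now let $96UN\leq k\leq k_1$ and set
$$t=\left\lceil\left(\frac{k\log N}{UN}\right)^{1/2}\right\rceil.$$
Then $tU\ll(NU)^{1/2}\leq N^{7/8}$, so $8tU\leq N$. For each $s\leq 6S$, Proposition \ref{strip} applies, with $n=n_p$, to the primes counted by $\Theta(k)$ for which $N_p=sn_p$. Since $\log(2st)\ll\log N$, summing over $s$ gives
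$$\Theta(k)\ll SN\left(\frac{UN\log N}{k}\right)^{1/2}.$$
These values of $k$ therefore contribute $O(SN(UNk_1\log N)^{1/2})=O(SU^{1/2}N^{5/2})$.
\qed

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
For an integer $N\geq 1$ let $\cE$ be the set of $n\in(N/2,N]$ with $\Pi_n\leq SN$. It is enough to prove that $|\cE|\ll S^{5/4}N^{3/4}$, since we can then sum over the powers of $2$. This bound is trivial if $S>N^{1/5}$ or if $N$ is bounded. So assume that $S\leq N^{1/5}$ and that $N$ is large.

Let $\cA$ be the set of good primes $p$ with $n_p\in\cE$. They are all at most $SN$. Each prime belongs to only one index, so Lemma \ref{primitive} gives
\begin{equation}\label{count}
|\cE|N^2\ll\sum_{p\in\cA}w_p\log p.
\end{equation}
By (\ref{hasse}), Lemma \ref{mass} applies with $U=\lceil 3\sqrt{SN}\rceil\leq N^{3/4}$. We obtain
$$|\cE|\ll SU^{1/2}N^{1/2}\ll S^{5/4}N^{3/4},$$
as required.

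Taking $S=N^{1/5-\varepsilon}$ gives assertion 2. Taking $S=\eta N^{1/5}$, with $\eta>0$ fixed, shows that the set of $n$ with $\Pi_n\leq\eta n^{6/5}$ has upper density $O(\eta^{5/4})$. Letting $\eta\rightarrow 0$ gives assertion 1. For one sufficiently small $\eta$ there are infinitely many $n$ with $\Pi_n>\eta n^{6/5}$, and the primes $p=\Pi_n$ give assertion 3.
\qed

\section{The case of complex multiplication}

The strips of Proposition \ref{strip} had to be wide because we knew nothing about $p-N_p$ beyond Hasse's bound. When Frobenius lifts to an endomorphism of $E$, a strip of bounded width is enough.

Assume that $E$ has complex multiplication by an order $\cO$ in an imaginary quadratic field $F$. Since $E$ is defined over $\bQ$, the field $F$ has class number one and all endomorphisms of $E$ are defined over $F$. We identify $\cO$ with a subring of $R$ through its action on the invariant differential. In this section the words {\it split} and {\it inert} refer to good primes that do not divide the discriminant of $\cO$.

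We use Deuring's theorem \cite[Chapter 13, Theorem 12]{lang}. If $p$ is inert then the reduction of $E$ is supersingular, so $N_p=p+1$. If $p$ is split and $\fp\mid p$, then reduction mod $\fp$ identifies $\cO$ with the endomorphism ring of the reduced curve. In particular the Frobenius endomorphism is the reduction of some $\pi\in\cO$. We have $|\pi|^2=p$, and $\pi\in\fp$ because Frobenius is inseparable. We fix one $\fp$ for each split $p$.

\begin{theorem}\label{cm}
Under the assumptions above:

1) For all $Y\geq 2$ and all integers $k\geq 2$,
$$\sum_{p\leq Y,\ p\text{ split},\ w_p>k}\log p\ll Y\left(\frac{\log k}{k}\right)^{1/2}.$$
In particular, for every $\varepsilon>0$ there is a $k$ such that $w_p\leq k$ for all split primes outside a set of upper density at most $\varepsilon$.

2) For all $N,S\geq 1$,
$$\#\{n\leq N:\ \Pi_n\leq Sn\}\ll SN^{1/2}.$$
In particular $\Pi_n>n^{3/2}/\psi(n)$ for almost all $n$.
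\end{theorem}

{\it Proof}.
Let $p$ be split and set $Q=(\pi-1)P$. Then $Q$ reduces to $O$ mod $\fp$, because Frobenius fixes the reduction of $P$. Endomorphisms of $E$ extend over $R_{\fp}$, so $n_pQ=(\pi-1)n_pP$ reduces to $O$ mod $\fp^{w_p}$. Now $F_{\fp}=\bQ_p$ and $n_p\leq 3p<p^2$. Hence (\ref{formal}) gives
\begin{equation}\label{lift}
(\pi-1)P\equiv O\quad\text{mod }\fp^{w_p-1}.
\end{equation}
For $l\in\cO$ we have $\hat h(lP)=|l|^2\hat h(P)$. In particular $l\mapsto lP$ is injective, and $Q\neq O$. The last coordinate of $\tilde Q$ is thus a non-zero element of $\fp^{w_p-1}$, and (\ref{product}) gives $(w_p-1)\log p\leq 2h(Q)$. So
\begin{equation}\label{cmtrivial}
w_p\log p\ll p\qquad(p\text{ split}).
\end{equation}

To prove assertion 1 we may assume, by Chebyshev's bound, that $k$ is large. By (\ref{cmtrivial}) we may also assume that $k\ll Y$, so that $Y$ is large too. Write $\cO=\bZ+\bZ\tau$. Choose an integer $L$ with $\sqrt Y\leq L\ll\sqrt Y$ such that, for all split $p\leq Y$, both coordinates of $\pi-1$ in the basis $1,\tau$ have absolute value at most $L$. Let $B$ be the set of pairs $(l,\kappa)\in\cO\times\bZ$ with
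$$l=l_1+l_2\tau,\qquad 0\leq l_1,l_2<576L,\qquad 0\leq\kappa<576,$$
and set
$$V=\{(l+\kappa,\ lP):\ (l,\kappa)\in B\},\qquad t=\lceil(k\log k)^{1/2}\rceil,\qquad J=576t.$$
Then $|V|=576^3L^2$, and each first or second coordinate occurs at most $576$ times. As $t\ll(Y\log Y)^{1/2}$, we have $t\leq 72L^2$, so $V$ is $J$-balanced. Also $3\mid J$, and $2J\leq k$ because $k$ is large. We may take $Z\ll L$ and $H\ll L^2$.

Let $p\leq Y$ be split, with $w_p>k$. Replacing $(l,\kappa)$ by $(l+\pi-1,\kappa+1)$ adds $\pi\in\fp$ to the first coordinate and $(\pi-1)P$ to the second. By (\ref{lift}) it does not change the image in $R/\fp\times E(R/\fp^k)$. At most $3|V|/576$ pairs of $B$ are moved out of $B$ by this translation. As in the proof of Proposition \ref{strip}, it follows that $|V(\fp,k)|\leq|V|/192$. Theorem \ref{sieve}, with $d=2$, bounds the sum in assertion 1 by a constant times
$$\frac{Y\log(2t)}{t}+\frac{tY}{k}+\log Y\ll Y\left(\frac{\log k}{k}\right)^{1/2}.$$
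This proves assertion 1.

For assertion 2 let $\cE$ and $\cA$ be as in subsection \ref{proofmain}. It is enough to show that $|\cE|\ll SN^{1/2}$, and we may assume that $S\leq N^{1/2}$ and that $N$ is large. The primes of $\cA$ exceed $N/6$, so each of them is split or inert. By Lemma \ref{mass} with $U=1$, the inert primes contribute $O(SN^{5/2})$ to the right side of (\ref{count}). By (\ref{cmtrivial}), the split primes contribute $O(S^2N^2)$. Hence $|\cE|\ll SN^{1/2}+S^2\ll SN^{1/2}$. The statement about almost all $n$ follows as before, with $S=\eta N^{1/2}$.
\qed

\begin{remark}
For $p$ good we have $v_p(D_{N_p})\leq w_p+1$. So assertion 1 provides an integer $k=k(E,P)$ such that
$$N_pP\not\equiv O\quad\text{mod }p^k$$
for a positive proportion of all primes. With $k=2$, the existence of infinitely many such primes was deduced from the $abc$ conjecture by Silverman \cite{silverman} for $j$-invariant $0$ or $1728$, and from a uniform version of that conjecture by K\"uhn and M\"uller \cite{KM} more generally. Our result needs no conjecture, but it does not reach $k=2$.
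\end{remark}

\end{document}
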